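\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\eps{\epsilon}
\def\uA{\underline A}
\def\uJ{\underline J}
\def\cN{\mathcal N}
\def\cM{\mathcal M}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\bn{\mathbf n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp uniqueness for 2D MKG]{The sharp threshold for uniqueness for the 2D Maxwell-Klein-Gordon equation in the Coulomb gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local theory of the 2D Maxwell-Klein-Gordon equation in the Coulomb gauge requires $s'>\frac14$ derivatives on the spatial potentials and $s>\frac12$ derivatives on the scalar field $\phi$, and gives uniqueness in auxiliary spaces. We show that for every $s>\frac12$, uniqueness holds in the natural class if and only if $s'\geq\frac14$. At the endpoint $s'=\frac14$ we also construct solutions, with an arbitrarily small loss of regularity for $\phi$. For each $s'<\frac14$ we find data with zero scalar field which produce a continuum of solutions. Their scalar fields are $C^k$, with $k$ as large as we please.
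\end{abstract}

\maketitle

\section{Introduction}

We ask how rough the gauge potential may be in the Cauchy problem for the Maxwell-Klein-Gordon equation (MKG) on $\R^{2+1}$. Let $s$ be the Sobolev regularity of the scalar field and $s'$ that of the spatial potentials. Global solutions for $H^2$ data go back to Moncrief \cite{Mo}. In the Coulomb gauge, Czubak and Pikula \cite{CP} used the null structure of \cite{KM} to prove local well-posedness for
\[
\tfrac12<s\le1,\qquad \tfrac14<s'\le1,\qquad \max(\tfrac32-2s,\tfrac s2-\tfrac18)<s'<4s-\tfrac32 .
\]
Pecher \cite{P3} came arbitrarily close to $(s,s')=(\frac12,\frac14)$, in both the Coulomb and the Lorenz gauge. His Coulomb range is
\[
s>\tfrac12,\quad s'>\tfrac14,\quad s-1\le s'\le s,\quad 2s-s'>\tfrac34,\quad 2s'-s>-\tfrac14 .
\]
For the temporal gauge see \cite{P1}. The uniqueness in \cite{CP,P3} holds in spaces of $X^{s,b}$ type. In 3D, uniqueness without such a condition is known at the energy level \cite{MN} and slightly below it \cite{P2}.

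Scaling only requires $s'\geq0$. The value $\frac14$ is suggested in \cite{CP} by Zhou's study \cite{Z1} of the first iterate for null forms. That argument limits iteration methods, but says nothing about the solutions themselves. We show that $\frac14$ is the exact threshold at which the data stop determining the solution.

At $s'=\frac14$ the estimate for the null form diverges logarithmically. We work on short time intervals, in the manner of \cite{IKT}, and join them by an energy estimate. Since the potential is real, the divergent part is skew-adjoint and drops out. A Strichartz norm of the potential shows that what remains cannot be large on many intervals.

For $s'<\frac14$ we build a source-free Maxwell field which amplifies the scalar field by parametric resonance, and we repeat it at smaller and smaller scales as $t\to0$. The scheme of deriving non-uniqueness from a self-similar instability comes from fluid mechanics \cite{JS,Vi,ABC}. We combine the scaling with a Lorentz boost, so that the field concentrates along a light ray, as in Lindblad's counterexamples \cite{Li}. The amplifier uses a barrier and a periodic pump, as Colombini, Petkov and Rauch \cite{CPR} did for wave equations with a potential. Here no potential is at our disposal, and both must be made out of free electromagnetic waves. For this we use the effective mass that a charged particle acquires in a rapidly oscillating wave, which is familiar in physics \cite{Ki}.

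\subsection{MKG system and the statement of the results}
We use the metric $\operatorname{diag}(-1,1,1)$ and write
\[
D_\alpha=\partial_\alpha+iA_\alpha,\qquad \Box_A=D^\alpha D_\alpha,\qquad F=dA,\qquad J_\alpha=\Im(\bar\phi D_\alpha\phi).
\]
MKG is the system $\Box_A\phi=0$, $\partial^\alpha F_{\alpha\beta}=J_\beta$. Let $\uA,\uJ$ denote spatial parts and $\cP$ the Leray projection. In the Coulomb gauge the system is
\begin{align}
\Delta A_0&=J_0,\tag{MKG-0}\label{m0}\\
\partial_tA_0&=\Delta^{-1}\dv\uJ,\tag{MKG-1}\label{m1}\\
\Box\uA&=\cP\uJ,\tag{MKG-2}\label{m2}\\
\Box_A\phi&=0,\tag{MKG-3}\label{m3}\\
\dv\uA&=0.\tag{MKG-4}\label{m4}
\end{align}
The data are
\begin{equation}\label{data}
\begin{split}
(A_0,\uA,\partial_t\uA,\phi,\partial_t\phi)|_{t=0}&=(a_0,a,b,\phi_0,\phi_1)\\
&\in C_b\times H^{s'}\times H^{s'-1}\times H^s\times H^{s-1}.
\end{split}
\end{equation}
They are assumed to satisfy $\dv a=\dv b=0$ and \eqref{m0} at $t=0$. The natural class $\cE^{s,s'}_T$ consists of the $(A,\phi)$ such that, on $[0,T]$,
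\[
A_0\in C_tC_b,\qquad \uA\in C_tH^{s'}\cap C^1_tH^{s'-1},\qquad \phi\in C_tH^s\cap C^1_tH^{s-1}.
\]
The equations are understood in the sense of distributions. All their terms are defined when $s>\frac12$ and $s'\ge\frac14$ (see Section \ref{sec3}). They are also defined when $s'\geq0$, $A_0$ and $\phi$ are $C^2$, and $\phi$ has compact support.

\begin{thm}\label{thm1}
Let $s'=\frac14$ and $\frac12<s\le\frac34$.
\begin{itemize}
\item \textbf{(Local Existence)} For each compact set of data \eqref{data} there is $T>0$ such that each datum in the set has a solution of \eqref{m0}--\eqref{m4} which lies in $\cE^{\sigma,1/4}_T$ for all $\sigma<s$.
\item \textbf{(Unconditional Uniqueness)} For any $T>0$, two solutions in $\cE^{s,1/4}_T$ with the same data coincide.
\item \textbf{(Continuous Dependence on the Initial Data)} On each compact set of data, the solution map is Lipschitz into $\cE^{\sigma,1/4}_T$ for all $\sigma<s$.
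\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Let $0\le s'<\frac14$ and let $k\geq2$ be an integer. There are divergence free $(a,b)\in H^{s'}\times H^{s'-1}$ and solutions $(A^{(\eta)},\phi^{(\eta)})\in\cE^{k,s'}_1$, $0\le\eta<\eta_0$, which all have the data $(0,a,b,0,0)$ and satisfy the following.
\begin{itemize}
\item $A_0^{(\eta)},\phi^{(\eta)}\in C^k([0,1]\times\R^2)$, and $\phi^{(\eta)}$ is supported in $|x|\le t$.
\item $\phi^{(0)}=0$, and if $\eta\neq\eta'$ then $|\phi^{(\eta)}|\not\equiv|\phi^{(\eta')}|$ on $[0,T]\times\R^2$ for every $T>0$. In particular, no two of the solutions are gauge equivalent.
\end{itemize}
\end{thm}

The classes $\cE_T^{s,s'}$ shrink as $s$ and $s'$ increase, so we obtain

\begin{cor}
Let $s>\frac12$ and $s'\geq0$. Solutions in $\cE^{s,s'}_T$ are determined by their data if and only if $s'\geq\frac14$. In particular, uniqueness is unconditional in the whole range of \cite{CP} and in the Coulomb range of \cite{P3} stated above.
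\end{cor}

\begin{remark}
As in \cite{CP}, $A_0$ is bounded. Listing $a_0$ among the data fixes at most a constant. Indeed, the difference $w$ of two choices solves $\Delta w=|\phi_0|^2w$. So $w^2$ is bounded and subharmonic, hence constant, and $w=0$ unless $\phi_0=0$.
\end{remark}

\begin{remark}
We do not decide whether one can take $\sigma=s$ in Theorem \ref{thm1}, and we do not treat uniqueness for $s=\frac12$, $s'\geq\frac14$.
\end{remark}

Section \ref{sec2} introduces the spaces and the linear estimates. Section \ref{sec3} treats $A_0$ and the current, and Section \ref{sec4} proves Theorem \ref{thm1}. The amplifier is built in Section \ref{sec5}, and Theorem \ref{thm2} is proved in Section \ref{sec6}. The last two sections do not depend on Sections \ref{sec2}--\ref{sec4}, and they reuse some letters.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
Let $\Lambda=\ip\nabla$. The letters $\mu,\lambda,\nu,N$ denote dyadic numbers $\geq1$. The Littlewood-Paley projections in $x$ are $P_\mu$, where $P_1$ contains all low frequencies, and $u_\mu=P_\mu u$. Given $s\in(\frac12,\frac34]$, we fix parameters with
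\[
0<\delta<s-\tfrac12,\quad \sigma_0=\tfrac12+\delta,\quad \theta_1=\tfrac34+\tfrac\delta4,\quad \tfrac12<\theta_0<\tfrac34,\quad s(1-\theta_0)>\tfrac14 .
\]

\subsection{Function Spaces}
For $\Gamma\geq1$ let
\begin{align*}
\norm u_{H^{r,\theta}}&=\|\ip\xi^r\ip{|\tau|-|\xi|}^\theta\hat u\|_{2},\\
\norm u_{X^{\sigma,\theta}_{\pm,\Gamma}}&=\Gamma^{1/2}\|\ip\xi^\sigma\ip{(\tau\mp|\xi|)/\Gamma}^\theta\hat u\|_{2}.
\end{align*}
For $\uA$ we use $Y=H^{\frac14,\theta_1}$ and $Y'=H^{\frac14+\frac\delta2,\theta_1}$. For $A_0(t)$ we use $\cM=C^1_b+H^{1+\delta}$, whose elements are multipliers on $H^r$ for $|r|\le1$. For pairs $\Phi=(\phi_+,\phi_-)$ and $G=(G_+,G_-)$ put
\[
\norm\Phi_{X^\sigma_\Gamma}=\sum_\pm\norm{\phi_\pm}_{X^{\sigma,\theta_0}_{\pm,\Gamma}},\qquad
\norm G_{\cN^\sigma_\Gamma}=\Gamma^{-1}\sum_\pm\norm{G_\pm}_{X^{\sigma,\theta_0-1}_{\pm,\Gamma}},
\]
and $(\mathcal D\Phi)_\pm=(\partial_t\mp i|\nabla|)\phi_\pm$. We omit $\Gamma$ when it equals $1$. Restriction to a time interval $I$ is written $X^\sigma_\Gamma(I)$, and so on.

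We split functions in $X^{\sigma,\theta}_{\pm,\Gamma}$ smoothly into pieces $u_L$ with modulation $|\tau\mp|\xi||\simeq L\in\{\Gamma,2\Gamma,4\Gamma,\dots\}$. The first piece contains all smaller modulations. Then
\begin{equation}\label{modsum}
\sum_LL^{\vartheta}\norm{u_L}_2\lesssim\Gamma^{\vartheta-\frac12}\norm u_{X^{0,\theta}_{\pm,\Gamma}}\qquad(\vartheta<\theta).
\end{equation}
Functions in $H^{r,\theta}$ are split by the sign of $\tau$, and then in the same way with $\Gamma=1$.

\subsection{Estimates Used}
Directly from the definitions,
\begin{equation}\label{basic}
\begin{gathered}
\norm\Phi_{L^\infty H^\sigma}\lesssim\norm\Phi_{X^\sigma_\Gamma},\qquad
\Big|\int\ip{G,\Phi}_{H^\sigma}dt\Big|\lesssim\norm G_{\cN^\sigma_\Gamma}\norm\Phi_{X^\sigma_\Gamma},\\
\norm G_{\cN^\sigma_\Gamma}\lesssim\min\big(\norm G_{\cN^\sigma},\Gamma^{-1/2}\norm G_{L^2H^\sigma}\big).
\end{gathered}
\end{equation}
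Smooth cutoffs $\psi(\Gamma t-j)$ are uniformly bounded on $X^\sigma_\Gamma$. The standard $X^{s,b}$ energy estimate \cite[Section 2.6]{Tao}, rescaled in time, is
\begin{equation}\label{lin}
\norm\Phi_{X^\sigma_\Gamma(I)}\lesssim\norm{\Phi(t_0)}_{H^\sigma}+\norm{\mathcal D\Phi}_{\cN^\sigma_\Gamma(I)},\qquad t_0\in I,\quad |I|\le2/\Gamma .
\end{equation}
On $[0,T]$, $T\le1$, its analog for $\Box$ is (see \cite{KS})
\begin{equation}\label{wave}
\norm u_{H^{r,\theta_1}}+\norm{\partial_tu}_{H^{r-1,\theta_1}}\lesssim\norm{(u,\partial_tu)(0)}_{H^r\times H^{r-1}}+\norm{\Box u}_{H^{r-1,\theta_1-1}}.
\end{equation}
We also use the product law $H^{s_1}\cdot H^{s_2}\subset H^{-s_0}$. It holds if $s_0+s_1+s_2>1$ and the pairwise sums of the $s_i$ are nonnegative.

Finally, let $u$ have frequency $\simeq\mu$ and modulation $\lesssim L$, with $\xi$ confined to a square of side $\simeq\nu\le\mu$. Then
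\begin{equation}\label{str}
\norm u_{L^4L^\infty}\lesssim\mu^{\frac14}\nu^{\frac12}L^{\frac12}\norm u_2,\qquad
\norm u_{L^2L^\infty}\lesssim\mu^{\frac14}\nu^{\frac12}L^{\frac14}\norm u_2 .
\end{equation}
These are improved Strichartz estimates of the kind introduced in \cite{KT}. For $\mu\simeq1$ they follow from Bernstein's inequality. Otherwise we may assume $\nu\ll\mu$, after a finite subdivision. Van der Corput's lemma in the direction transverse to $\xi$ bounds the kernel of the localized propagator by $\nu(\mu/|t|)^{1/2}$. A $TT^*$ argument and Cauchy-Schwarz in the modulation give the first estimate. For the second, apply the first to $\psi(Lt-j)u$, where $\hat\psi\in C_c^\infty$ and $\psi\geq1$ on $[0,1]$. Then use H\"older's inequality on intervals of length $1/L$ and sum the squares.

\section{The elliptic variable $A_0$ and the current}\label{sec3}

Put $\Pi=D_0\phi$ and $\phi_\pm=\frac12(\phi\mp i\Lambda^{-1}\Pi)$. Then $\phi=\phi_++\phi_-$, $\Pi=i\Lambda(\phi_+-\phi_-)$ and $J_0=\Im(\bar\phi\Pi)$. Equation \eqref{m3} becomes
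\begin{equation}\label{eq}
\mathcal D\Phi=B_{\uA}\Phi+C_{\uA,\uA}\Phi+R_{A_0}\Phi,
\end{equation}
where
\begin{gather*}
(B_{\uA}\Phi)_\pm=\pm\Lambda^{-1}(\uA\cdot\nabla\phi),\qquad (C_{\uA,\uA'}\Phi)_\pm=\pm\tfrac i2\Lambda^{-1}(\uA\cdot\uA'\phi),\\
(R_{A_0}\Phi)_\pm=\pm i(\Lambda-|\nabla|)\phi_\pm\mp\tfrac i2\Lambda^{-1}\phi-\tfrac i2A_0\phi\mp\tfrac12\Lambda^{-1}(A_0\Pi).
\end{gather*}
On $H^\sigma$, $0\le\sigma\le1$, the operator $R_{A_0}$ has norm $\lesssim1+\norm{A_0}_\cM$.

As in \cite{CP}, we recover $A_0$ by integrating in time, but we do so only at low frequencies. Equations \eqref{m0} and \eqref{m1} give $A_0=\mathcal A_0$, where
\begin{equation}\label{A0}
\mathcal A_0(t)=P_1a_0+\int_0^tP_1\Delta^{-1}\dv\uJ\,dt'+(1-P_1)\Delta^{-1}J_0(t).
\end{equation}
Let $\Box^{-1}$ be the solution operator with zero data. The next lemma needs no space-time information on $\phi$.

\begin{lem}\label{current}
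On $[0,T]$, $T\le1$,
\[
T^{-\frac12}\|\Box^{-1}\cP\uJ\|_{Y'}+\norm{\mathcal A_0-P_1a_0}_{L^\infty\cM}\lesssim\norm\Phi_{L^\infty H^{\sigma_0}}^2\big(1+\norm\uA_{L^\infty H^{1/4}}\big).
\]
The corresponding multilinear bounds hold for differences.
\end{lem}

\begin{proof}
We first show that at a fixed time
\begin{equation}\label{J}
\norm{J_0}_{H^{\delta-1}}+\norm{P_{\le2}\uJ}_1+\sup_{\mu\geq2}\mu^\delta\norm{P_\mu\cP\uJ}_1\lesssim\norm\Phi_{H^{\sigma_0}}^2(1+\norm\uA_{H^{1/4}}).
\end{equation}
The product law gives the bound for $J_0$, and it gives $|\phi|^2\in H^\delta$. The cubic part of $\uJ$ is then covered by $\norm{P_\mu(fg)}_1\lesssim\mu^{-\delta}\norm f_{H^\delta}\norm g_{H^\delta}$. In the quadratic part, the identity $\cP(u\nabla v)=-\cP(v\nabla u)$ moves the derivative to the lower frequency. This gives the bound
\[
\sum_{\lambda_1\le\lambda_2,\ \lambda_2\gtrsim\mu}\lambda_1\norm{\phi_{\lambda_1}}_2\norm{\phi_{\lambda_2}}_2\lesssim\mu^{-\delta}\norm\phi^2_{H^{\sigma_0}}.
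\]
The same sum bounds the quadratic part of $P_{\le2}\uJ$, since there $\lambda_1\simeq\lambda_2$. So \eqref{J} holds.

The symbol of $P_1\Delta^{-1}\dv$ is integrable, so this operator maps $L^1$ to $C^1_b$. The bound for $\mathcal A_0$ follows. Next, the dual of \eqref{str} and Bernstein's inequality give
\[
\norm{f_{\mu,L}}_2\lesssim\mu^{\frac34}\min(L,\mu)^{\frac14}\norm{f_\mu}_{L^2L^1}.
\]
Summing in $L$, we get $\norm{f_\mu}_{H^{-\frac34+\frac\delta2,\theta_1-1}}\lesssim\mu^{3\delta/4}\norm{f_\mu}_{L^2L^1}$. We apply this to $1_{[0,T]}\cP\uJ$ for $\mu\geq2$, and to $1_{[0,T]}\uJ$ for $\mu=1$. Then \eqref{J} and \eqref{wave} finish the proof.
\end{proof}

In $\cE_T^{s,1/4}$, \eqref{m0} and \eqref{J} give $A_0\in C_t\cM$, so $A_0\Pi$ is defined. Also $\uA\cdot\nabla\phi=\dv(\uA\phi)$, and by Sobolev embedding
\begin{equation}\label{Lp}
|\uA|^2\phi\in C_tL^p\subset C_tH^{-1},\qquad \tfrac1p=\tfrac34+\tfrac{1-s}2<1.
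\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\subsection{Estimates needed}
Until Section \ref{nonlin}, $A$ and $A'$ denote real divergence free vector fields in $Y$. Let $\frac14<\sigma'<\sigma<\frac34$. We prove that, uniformly in $\Gamma$,
\begin{align}
\norm{B_A\Phi}_{\cN^\sigma_\Gamma}&\lesssim\Gamma^{-\frac14}\Big(\sum_\mu\norm{A_\mu}_Y\Big)\norm\Phi_{X^\sigma_\Gamma},\label{null}\\
\norm{B_{A_\mu}\Phi}_{\cN^{\sigma'}}&\lesssim\mu^{\sigma'-\sigma}\norm A_Y\norm\Phi_{X^\sigma},\label{tail}\\
\norm{C_{A,A'}\Phi}_{\cN^\sigma_\Gamma}&\lesssim\Gamma^{-\frac12}\norm A_Y\norm{A'}_Y\norm\Phi_{X^\sigma_\Gamma}.\label{cubic}
\end{align}
The sum in \eqref{null} may diverge for $A\in Y$. The symmetric part of $B_A$ behaves better. Let $I_j=[j/\Gamma,(j+2)/\Gamma]$. If $A$ has bounded frequency, there are numbers $\alpha_j\ge0$, independent of $\Phi$, such that for $\Phi$ supported in $I_j\times\R^2$,
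\begin{equation}\label{sym}
\Big|\Re\int\ip{B_A\Phi,\Phi}_{H^\sigma}dt\Big|\le\alpha_j\norm\Phi_{X^\sigma_\Gamma}^2,\qquad \sum_j\alpha_j^2\lesssim\norm A_Y^2.
\end{equation}

Write $\mathcal T(A,u,v)=\iint(A\cdot\nabla u)\bar v$. In dyadic estimates, $A,u,v$ have frequencies $\mu,\lambda_1,\lambda_2$ and modulations $L_0,L_1,L_2$, with any signs. Put
\[
\nu=\min(\mu,\lambda_1,\lambda_2),\quad \lambda=\max(\lambda_1,\lambda_2),\quad L_{12}=\max(L_1,L_2),\quad L=\max(L_0,L_{12}).
\]
The two largest frequencies are comparable, so $\nu/\mu\simeq\min(\lambda_1,\lambda_2)/\lambda$. Let $(\tau_i,\xi_i)$ be the three Fourier variables, so that $\xi_2=\xi_0+\xi_1$. A triangle with sides $l_1\le l_2\le l_3$ has squared area $\lesssim l_1l_2l_3(l_1+l_2-l_3)$, by Heron's formula. Moreover $l_1+l_2-l_3\le|\pm l_1\pm l_2\pm l_3|$ for all signs. Hence
\begin{equation}\label{heron}
|\xi_0\wedge\xi_1|^2\lesssim\mu\lambda_1\lambda_2L .
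\end{equation}

\subsubsection{Null Form--Proof of Estimates \eqref{null} and \eqref{tail}}
We show, by the usual Cauchy-Schwarz method (compare \cite{Se}), that
\begin{equation}\label{dy1}
|\mathcal T|\lesssim\mu^{\frac14}(\lambda_1\lambda_2)^{\frac12}(\nu/\mu)^{\frac14}L_0^{\frac34}L_1^{\frac12}L_2^{\frac14}\norm A_2\norm u_2\norm v_2 .
\end{equation}
If $\mu=1$, place $A,\nabla u,v$ in $L^2L^\infty$, $L^\infty L^2$, $L^2$. Let $\mu\geq2$. Since $\dv A=0$, the symbol of $\mathcal T$ is $O(\mu^{-1}|\xi_0\wedge\xi_1|)$. By orthogonality we may restrict $|\xi_0|$ to an interval of length $O(\nu)$.

Suppose $L_1\le L_2$, and fix $(\tau_2,\xi_2)$. Given $\xi_0$, the variable $\tau_0$ ranges over a set of length $O(\min(L_0,L_1))$. Also $\pm|\xi_0|\pm|\xi_1|=\tau_2+O(\max(L_0,L_1))$. So $(|\xi_0|,|\xi_1|)$ lies in a set of area $O(\nu\max(L_0,L_1))$. The map $\xi_0\mapsto(|\xi_0|,|\xi_1|)$ is at most two-to-one, with Jacobian $|\xi_0\wedge\xi_1|/(|\xi_0||\xi_1|)$. By \eqref{heron},
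\[
\int|\xi_0\wedge\xi_1|^2d\tau_0d\xi_0\lesssim L_0L_1\nu\,\mu\lambda_1(\mu\lambda_1\lambda_2L)^{\frac12}.
\]
Cauchy-Schwarz now bounds $\mathcal T$ with the constant
\[
\mu^{\frac14}(\lambda_1\lambda_2)^{\frac12}(\nu/\mu)^{\frac12}(\lambda_1/\lambda_2)^{\frac14}\,L_0^{\frac12}\min(L_1,L_2)^{\frac12}L^{\frac14}.
\]
If $L_2<L_1$, the same holds with the indices $1,2$ exchanged. Since $L\le L_0L_{12}$, both cases give \eqref{dy1}.

To get \eqref{null}, test against $v\in X^{1-\sigma,1-\theta_0}_{\pm,\Gamma}$. The modulations are summed by \eqref{modsum}, using $\theta_1>\frac34$, $\theta_0>\frac12$ and $1-\theta_0>\frac14$. This produces $\Gamma^{-1/4}$. The sum in $\lambda_1,\lambda_2$ converges by Schur's test, since $|\sigma-\frac12|<\frac14$.

For \eqref{tail}, split $\Phi$ into frequencies $\ll\mu$ and $\gtrsim\mu$. For the first part the output has frequency $\simeq\mu$, and we use \eqref{null} with $\sigma$. For the second we use \eqref{null} with $\sigma'$.

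\subsubsection{Cubic term: Proof of Estimate \eqref{cubic}}
For dyadic pieces, \eqref{str} gives
\[
\norm{Au}_2\lesssim\min(\mu,\lambda_1)^{\frac34}L_0^{\frac12}L_1^{\frac14}\norm A_2\norm u_2.
\]
Here we use $L^4L^\infty\times L^4L^2$ if $\mu\le\lambda_1$, and $L^\infty L^2\times L^2L^\infty$ otherwise. By \eqref{modsum},
\[
\norm{A_\mu u_{\lambda_1}}_2\lesssim\Gamma^{-\frac14}\lambda_1^{\frac12}\min(\mu/\lambda_1,\lambda_1/\mu)^{\frac14}\norm A_Y\norm{u_{\lambda_1}}_{X^{0,1-\theta_0}_{\pm,\Gamma}},
\]
which is summable in $\mu$. We estimate $\iint A\cdot A'u_{\lambda_1}\bar v_{\lambda_2}$ by two such products. If $\lambda_1\not\simeq\lambda_2$, one of $A,A'$ has frequency $\gtrsim\lambda$. We pair it with whichever of $u,v$ has the lower frequency, and gain $(\min(\lambda_1,\lambda_2)/\lambda)^{1/4}$. Schur's test gives \eqref{cubic}.

\subsubsection{Symmetric part: Proof of Estimate \eqref{sym}}
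We first prove a dyadic bound which keeps track of time:
\begin{equation}\label{dy2}
\begin{gathered}
|\mathcal T|\lesssim(\lambda_1\lambda_2L_{12})^{\frac12}\int g(t)\norm{u(t)}_2\norm{v(t)}_2dt,\\
\norm g_{L^2}\lesssim(\nu/\mu)^{\frac12}\mu^{\frac14}L_0^{\frac34}\norm A_2 .
\end{gathered}
\end{equation}
Here $g$ depends only on $A$ and the dyadic parameters, and it does not change when $A$ is translated in $x$.

As $A\cdot\nabla$ is antisymmetric, we may assume $\lambda_1\le\lambda_2$. By \eqref{heron}, the lines through $\xi_0$ and $\xi_1$ make an angle $\lesssim\vartheta:=\min(1,(L/\nu)^{1/2})$. Split $A=\sum A_\kappa$, where each $\kappa$ is the intersection of a sector of angle $\vartheta$ and direction $\omega$ with a square of side $\nu$. Put
\[
g_\kappa(t)=\norm{A_\kappa(t)}_\infty+\vartheta^{-1}\norm{\omega\cdot A_\kappa(t)}_\infty,\qquad g_0=\Big(\sum_\kappa g_\kappa^2\Big)^{1/2}.
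\]
Since $\dv A=0$, we have $\norm{\omega\cdot A_\kappa}_2\lesssim\vartheta\norm{A_\kappa}_2$. So \eqref{str} gives $\norm{g_0}_{L^2}\lesssim\mu^{1/4}\nu^{1/2}L_0^{1/4}\norm A_2$.

In $\mathcal T(A_\kappa,u,v)$ we may replace $u$ by its part $u^\omega$ in a double sector of angle $O(\vartheta)$ about $\pm\omega$. Splitting into components along $\omega$ and $\omega^\perp$ gives
\[
\norm{A_\kappa\cdot\nabla u^\omega(t)}_2\lesssim\vartheta\lambda_1g_\kappa(t)\norm{u^\omega(t)}_2.
\]
If $\nu\simeq\mu$ there are $O(1)$ squares. If $\nu\ll\mu$, then $\nu=\lambda_1$ and we may restrict $v$ to an enlargement of the square. In both cases Cauchy-Schwarz in $\kappa$ gives $|\mathcal T|\lesssim\vartheta\lambda_1\int g_0\norm u_2\norm v_2dt$. This is \eqref{dy2}, with $g=(L_0/\mu)^{1/2}g_0$.

The integral in \eqref{sym} is a sum of terms $\pm\mathcal T(A_\mu,u_{\lambda_1},\Lambda^{2\sigma-1}v_{\lambda_2})$ with $u,v\in\{\phi_+,\phi_-\}$. There are three cases.

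(i) If $\mu\simeq\lambda$, we use \eqref{dy2} as it stands.

(ii) If $\mu\ll\lambda$ and $u,v$ have opposite signs, then $L\gtrsim\lambda$. By H\"older's inequality, the first line of \eqref{dy2} holds with $g=(L_0/\lambda)^{1/2}\norm{A(t)}_\infty$. By \eqref{str}, the second line holds with $(\mu/\lambda)^{1/2}$ in place of $(\nu/\mu)^{1/2}$.

(iii) If $\mu\ll\lambda$ and $u=v$, we symmetrize in $\lambda_1,\lambda_2$. Since $A$ is real, the real part becomes a sum of terms $\frac12\int\ip{[\Lambda^{2\sigma-1},A_\mu\cdot\nabla]u_{\lambda_1},u_{\lambda_2}}dt$. Let $K$ be the kernel of $\Lambda^{2\sigma-1}$ localized to frequency $\simeq\lambda$. The commutator equals
\[
-\int_0^1\!\!\int K(y)\,(y\cdot\nabla)A_\mu(x-ry)\cdot\nabla u_{\lambda_1}(x-y)\,dy\,dr,
\]
and $\norm{yK}_1\lesssim\lambda^{2\sigma-2}$. We apply \eqref{dy2} to the derivatives of $A_\mu$ and gain $\mu/\lambda$.

Thus each case gains at least $(\nu/\lambda)^{1/2}$. The Sobolev weights use at most half of this gain. Let $d_{\lambda_i}=\norm{\Phi_{\lambda_i}}_{X^\sigma_\Gamma}$ and $w_j(t)=\ip{\Gamma t-j}^{-1}$. The modulation cutoffs act on $e^{\mp it|\nabla|}\phi_\pm$ by convolution in $t$ at scales $\le1/\Gamma$, and $\Phi$ is supported in $I_j$. Therefore
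\[
\norm{\Phi_{\lambda_i,L_i}(t)}_{H^\sigma}\lesssim w_j(t)d_{\lambda_i},\qquad \norm{\Phi_{\lambda_i,L_i}}_{L^2H^\sigma}\lesssim\Gamma^{-\frac12}(L_i/\Gamma)^{-\theta_0}d_{\lambda_i}.
\]
We use the second bound for the factor with the larger modulation and the first for the other. Each dyadic term is then at most
\[
(L_{12}/\Gamma)^{\frac12-\theta_0}\norm{\tilde gw_j}_{L^2}\,d_{\lambda_1}d_{\lambda_2},\qquad \norm{\tilde g}_{L^2}\lesssim(\nu/\lambda)^{\frac14}\mu^{\frac14}L_0^{\frac34}\norm{A_{\mu,L_0}}_2,
\]
where $\tilde g$ is independent of $j$ and $\Phi$. Let $\alpha_{j,\lambda}$ be the sum of $(L_{12}/\Gamma)^{\frac12-\theta_0}\norm{\tilde gw_j}_{L^2}$ over all parameters except $\lambda$. Since $\sum_jw_j^2\lesssim1$, Minkowski's inequality gives
\[
\Big(\sum_j\alpha_{j,\lambda}^2\Big)^{1/2}\lesssim\sum_{\mu\lesssim\lambda}(\mu/\lambda)^{\frac14}\norm{A_\mu}_Y .
\]
So \eqref{sym} holds with $\alpha_j=C(\sum_\lambda\alpha_{j,\lambda}^2)^{1/2}$.

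\subsection{The linear equation}

\begin{lem}\label{linear}
Let $A_0$ range over a bounded subset of $L^2\cM$. Let $A$ range over a bounded subset of $Y$ on which $\norm{P_{>N}A}_Y\to0$ uniformly as $N\to\infty$. Let $\frac14<\sigma'<\sigma<\frac34$ and $T\le1$. Then
\begin{equation}\label{eqG}
\mathcal D\Phi=B_A\Phi+C_{A,A}\Phi+R_{A_0}\Phi+G
\end{equation}
has a solution on $[0,T]$ with given $\Phi(0)$ such that, uniformly in $A$, $A_0$ and $T$,
\[
\norm\Phi_{X^{\sigma'}}\lesssim\norm{\Phi(0)}_{H^\sigma}+\norm G_{\cN^\sigma}.
\]
The solution is unique in $\bigcup_{r>1/4}X^r([0,T])$.
\end{lem}

\begin{proof}
Extend the coefficients and $G$ to $[0,1]$. We first replace $B_A$ by $B_{P_{\le N}A}$. Let $M_N=\sup_A\sum_{\mu\le2N}\norm{A_\mu}_Y$. Apply Cauchy-Schwarz to the terms with $\mu>N_0$, and let $N\to\infty$ and then $N_0\to\infty$. This gives $M_N^2=o(\log N)$. Choose an integer $\Gamma\simeq C_0(1+M_N)^4$ with $C_0$ large, so that
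\[
\Gamma^{1/2}=o(\log N).
\]
By \eqref{null}, \eqref{cubic} and \eqref{basic}, the three operators on the right of the truncated equation map $X^\sigma_\Gamma(I)$ to $\cN^\sigma_\Gamma(I)$ with small norm. By \eqref{lin}, this equation is uniquely solvable on intervals of length $\le2/\Gamma$, hence on $[0,1]$. With $E(t)=\norm{\Phi(t)}^2_{H^\sigma}$ and $\norm G=\norm G_{\cN^\sigma}$, we also get
\[
x_j^2:=\norm\Phi^2_{X^\sigma_\Gamma(I_j)}\lesssim\min_{I_j}E+\norm G^2,\qquad 0\le j\le\Gamma-2.
\]
Take $\psi\in C_c^\infty(0,2)$, increasing on $[0,1]$, with $\psi(t)^2+\psi(t+1)^2=1$ there. Let $\psi_j=\psi(\Gamma t-j)$ and
\[
e_j=\int_{j/\Gamma}^{(j+1)/\Gamma}(\psi_j^2)'E\,dt.
\]
This is an average of $E$, so $x_j^2\lesssim e_j+\norm G^2$. Integration by parts, justified by density and \eqref{basic}, gives
\[
e_{j+1}-e_j=2\Re\int\ip{\psi_j\mathcal D\Phi,\psi_j\Phi}_{H^\sigma}dt.
\]
We apply \eqref{sym} to $\psi_j\Phi$, and \eqref{cubic}, \eqref{basic} to the other terms:
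\[
e_{j+1}-e_j\lesssim(\alpha_j+\Gamma^{-\frac12})x_j^2+x_j\norm G\lesssim(\alpha_j+\Gamma^{-\frac12})e_j+\Gamma^{\frac12}\norm G^2 .
\]
By Cauchy-Schwarz, $\sum_{j<\Gamma}(\alpha_j+\Gamma^{-1/2})\lesssim\Gamma^{1/2}$. Also $e_0\lesssim E(0)+\norm G^2$. We apply the discrete Gronwall inequality and add up the intervals. The solution $\Phi^N$ of the truncated equation satisfies
\begin{equation}\label{trunc}
\norm{\Phi^N}_{X^\sigma}\lesssim\Gamma^Ce^{C\Gamma^{1/2}}\big(E(0)^{\frac12}+\norm G\big)\lesssim N^{o(1)}\big(E(0)^{\frac12}+\norm G\big).
\end{equation}

The difference $\Phi^{2N}-\Phi^N$ solves a truncated equation with zero data and source $B_{A_{2N}}\Phi^N$. By \eqref{tail} and \eqref{trunc}, its $X^{\sigma'}$ norm is $\lesssim N^{\sigma'-\sigma+o(1)}(E(0)^{1/2}+\norm G)$. So $\Phi^N$ converges in $X^{\sigma'}$, and the limit solves \eqref{eqG} by \eqref{tail} and \eqref{cubic}.

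For uniqueness, let $\Phi\in X^r$ solve \eqref{eqG} with zero data and $G=0$, and let $\frac14<r'<r<\frac34$. Then $\Phi$ solves the truncated equation with source $B_{P_{>N}A}\Phi$. Hence $\norm\Phi_{X^{r'}}\lesssim N^{r'-r+o(1)}\norm\Phi_{X^r}$, which tends to $0$.
\end{proof}

Let $\Phi,\tilde\Phi$ be two such solutions with $G=0$ and with data bounded in $H^s$. Subtract the equations and use \eqref{tail}, \eqref{cubic} and the lemma. For $\frac14<\sigma<s$ we obtain
\begin{equation}\label{diff}
\|\Phi-\tilde\Phi\|_{X^\sigma}\lesssim\|\Phi(0)-\tilde\Phi(0)\|_{H^s}+\|A-\tilde A\|_Y+\|A_0-\tilde A_0\|_{L^2\cM}.
\end{equation}

\subsection{The nonlinear problem}\label{nonlin}

\subsubsection{Existence and continuous dependence}
Fix a compact set of data, and let $\uA^{\rm hom}$ be the free wave with data $(a,b)$. Let $(\uA',A_0)$ lie in the unit ball of $Y'\times L^2\cM$ on $[0,T]$, with both components real and $\dv\uA'=0$. The fields $\uA=\uA^{\rm hom}+\uA'$ have extensions which satisfy the hypothesis of Lemma \ref{linear} uniformly. Solve \eqref{eq} for $\Phi$, form $J$, and consider the map
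\[
(\uA',A_0)\longmapsto(\Box^{-1}\cP\uJ,\ \mathcal A_0).
\]
By Lemma \ref{current}, Lemma \ref{linear} and \eqref{diff}, its values and its Lipschitz constant are $O(T^{1/2})$. For small $T$ it therefore has a unique fixed point, and $\Phi\in X^\sigma$ for all $\sigma<s$. The same estimates and \eqref{wave} show that $(A,\phi)\in\cE^{\sigma,1/4}_T$, with Lipschitz dependence on the data.

It remains to check \eqref{m0} and \eqref{m1}. If we replace $\uA$ and $\Phi(0)$ in \eqref{eq} by their truncations $P_{\le N}$, all coefficients act boundedly on $H^1$. The solution then has finite energy, and the usual computation gives $\partial_tJ_0=\dv\uJ$. By \eqref{diff} this identity survives the limit $N\to\infty$. Together with \eqref{A0} and the constraint on the data, it gives \eqref{m0}, \eqref{m1} and $A_0(0)=a_0$.

\subsubsection{Unconditional uniqueness}
Let $(A,\phi)\in\cE_T^{s,1/4}$ be any solution. By continuity in time, it suffices to prove uniqueness for small $T$. Lemma \ref{current} then puts $(\uA-\uA^{\rm hom},A_0)$ in the unit ball above. In particular $\uA\in Y$, and \eqref{str} gives $\|\uA_\mu\|_{L^2L^\infty}\lesssim\mu^{1/2}$. Using the divergence form when $\mu\lesssim\lambda$, we get
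\[
\|\uA_\mu\cdot\nabla\phi_\lambda\|_{L^2H^{-1}}\lesssim\min(1,\lambda/\mu)\,\mu^{\frac12}\lambda^{-s}.
\]
This is summable because $s>\frac12$. With \eqref{Lp} we conclude that $\mathcal D\Phi\in L^2([0,T]\times\R^2)$.

Thus $e^{\mp it|\nabla|}\phi_\pm\in H^1_tL^2_x\cap L^2_tH^s_x$. Interpolating, as in Zhou's method \cite{Z2}, we get $\Phi\in X^{s(1-\theta_0)}$. Since $s(1-\theta_0)>\frac14$, $\Phi$ is the solution given by Lemma \ref{linear}. So $(\uA-\uA^{\rm hom},A_0)$ is the fixed point. This proves Theorem \ref{thm1}.\qed

\section{An unstable Maxwell field}\label{sec5}

We use the following standard fact three times.

\begin{lem}\label{stab}
Let $K_n(\gamma)$ and $K(\gamma)$ be holomorphic families of bounded operators on a Hilbert space, defined on a half-plane. Suppose that $K(\gamma)$ is compact and that $K_n\to K$ in norm, locally uniformly. Suppose that $1+K(\gamma)$ is invertible for some $\gamma$ but not for $\gamma=\gamma_0$. Then for large $n$ there are $\gamma_n\to\gamma_0$ such that $1+K_n(\gamma_n)$ has a nontrivial kernel.
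\end{lem}

\begin{proof}
By the analytic Fredholm theorem, $1+K$ is invertible on every small circle about $\gamma_0$. On such a circle $(1+K_n)^{-1}$ is uniformly bounded for large $n$. If $1+K_n$ were invertible inside the circle, the maximum principle would give the same bound at $\gamma_0$. For large $n$ this would make $1+K(\gamma_0)$ invertible. Finally, $1+K_n$ is Fredholm of index zero once $\norm{K_n-K}<1$.
\end{proof}

For locally bounded families, the convergence hypothesis holds if $K_n(\gamma)f_n\to K(\gamma)f$ whenever $f_n\rightharpoonup f$. Indeed, this gives norm convergence for each $\gamma$, and Vitali's theorem applies.

Let $\T=\R/2\pi\mathbb Z$. For $\Re\gamma>0$ let $P(\gamma)=(\partial_t+\gamma)^2-\Delta$ on $\T\times\R^2$. With $\zeta=(\tau,\xi)$, its symbol satisfies, locally uniformly in $\gamma$,
\begin{equation}\label{symbol}
|(\gamma+i\tau)^2+|\xi|^2|\simeq q(\zeta):=\ip\zeta+\big|\tau^2-|\xi|^2\big| .
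\end{equation}

\subsection{A potential made of light rays}
For $W\in C_0(\R\times\T)$ let
\[
V_W(t,x)=\frac1{2\pi}\int_{S^1}W(x\cdot\omega^\perp,t-x\cdot\omega)\,d\omega .
\]
Then $V_W\to0$ as $|x|\to\infty$, uniformly in $t$.

\begin{lem}\label{pot}
There are $W\geq0$, $\Re\gamma>0$ and $0\ne w\in H^1(\T\times\R^2)$ such that $(P(\gamma)+V_W)w=0$.
\end{lem}

\begin{proof}
Choose $R$ so that the first Dirichlet eigenvalue of the disc $|x|<R$ is $\frac18$. Let $\chi\geq0$ be a cutoff equal to $1$ on $[-R,R]$. For small $\eta>0$ put
\[
W_1(y,u)=\chi(y)\big(\tfrac18+\eta\cosh y\cos u\big)\geq0 .
\]
If $\vartheta$ is the angle from $x$ to $\omega$, then $-ix\cdot\omega\pm x\cdot\omega^\perp=-i|x|e^{\mp i\vartheta}$. The exponential of this has mean $1$ over $\vartheta$. Hence
\[
V_1:=V_{W_1}=\tfrac18+\eta\cos t\qquad\text{for }|x|\le R.
\]
For small $\eta$, the Mathieu equation $c''+(\frac14+\eta\cos t)c=0$ lies in its first instability interval \cite{MW}. So it has a solution which is $e^{\gamma t}$ times a $2\pi$-periodic function, with $\Re\gamma>0$. Multiplying by the first eigenfunction, we see that $P(\gamma)+V_1$ has a kernel on the disc with Dirichlet conditions.

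Let $W_0=W_0(y)\geq0$ be continuous, and positive exactly for $R<|y|<R+1$. Then $V_0:=V_{W_0}$ does not depend on $t$, vanishes for $|x|\le R$, and is positive elsewhere. Let $R_m(\gamma)=(P(\gamma)+mV_0)^{-1}$. The spectral theorem for $-\Delta+mV_0$ and \eqref{symbol} show that $w=R_mf$ satisfies
\[
\norm w_{H^1}^2+m\iint V_0|w|^2\lesssim\norm f_2^2
\]
uniformly in $m$. Let $m\to\infty$ and $f_m\rightharpoonup f$. Every weak $H^1$ limit of $R_mf_m$ vanishes outside the disc, so it equals the Dirichlet solution $R_\infty f$. Multiplication by $V_1$ is compact from $H^1$ to $L^2$, so $V_1R_mf_m\to V_1R_\infty f$. Also $V_1R_\infty(\gamma)$ is small for large real $\gamma$. Lemma \ref{stab} with $K_m=V_1R_m$ gives the result for $W=mW_0+W_1$, with $m$ large.
\end{proof}

\subsection{From the potential to a Maxwell field}

\begin{lem}\label{per}
There is a finite sum
\begin{equation}\label{herg}
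\uA=\Re\sum_{l\geq1}\int_{S^1}a_l(\omega)e^{il(x\cdot\omega-t)}\omega^\perp d\omega,\qquad A_0=0,
\end{equation}
with smooth $a_l$ vanishing near $e_1=(1,0)$, such that $\Box_A(e^{\gamma_0t}w)=0$ for some $\Re\gamma_0>0$ and $w\neq0$. Moreover $e^{c|x|}w\in H^1(\T\times\R^2)$ for all $c<\Re\gamma_0$.
\end{lem}

\begin{proof}
We need a kernel for $P(\gamma)-2i\uA\cdot\nabla+|\uA|^2$. Let $Z\subset H^{1/2}$ be the space with norm $\|q^{1/2}\hat w\|_2$. By \eqref{symbol}, $P(\gamma):Z\to Z^*$ is an isomorphism. We will find fields \eqref{herg} such that
\begin{equation}\label{homog}
\uA\cdot\nabla\to0\quad\text{and}\quad|\uA|^2\to V_W\quad\text{in the operator norm }Z\to Z^*.
\end{equation}

\emph{Plane waves.} Write $z=(t,x)$. Since $q(\zeta)q(\zeta+\kappa)\gtrsim\ip\kappa$,
\begin{equation}\label{pw1}
\|e^{i\kappa\cdot z}\|_{Z\to Z^*}\lesssim\ip\kappa^{-1/2}.
\end{equation}
For a null frequency $\kappa=\pm l(-1,\omega)$ we claim that also
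\begin{equation}\label{pw2}
\|e^{i\kappa\cdot z}\omega^\perp\cdot\nabla\|_{Z\to Z^*}\lesssim l^{-1/2}.
\end{equation}
By symmetry we may assume $q(\zeta)\le q(\zeta+\kappa)$, so that $q(\zeta+\kappa)\gtrsim l$. The shift by $\kappa$ changes $|\xi|^2-\tau^2$ by $\pm2l(\tau+\xi\cdot\omega)$. Hence $|\tau+\xi\cdot\omega|\lesssim q(\zeta+\kappa)/l$, and
\[
(\xi\cdot\omega^\perp)^2=|\xi|^2-\tau^2+(\tau+\xi\cdot\omega)(\tau-\xi\cdot\omega)\lesssim l^{-1}q(\zeta)q(\zeta+\kappa).
\]
This proves \eqref{pw2}.

\emph{Beams.} Finite sums $b(y,u)=\sum_l\int b_l(\eta)e^{i(\eta y-lu)}d\eta$ with $b_l\in C_c^\infty$ are dense in $C_0(\R\times\T)$. Approximating $\sqrt W$, we see that it suffices to prove \eqref{homog} for $W=|b|^2$. For a large integer $n$ let
\[
U_{n,\omega}=\sum_l\int b_l(\eta)e^{i(x\cdot\xi-(n+l)t)}\frac{\xi^\perp}{|\xi|}d\eta,\qquad \xi=\sqrt{(n+l)^2-\eta^2}\,\omega+\eta\,\omega^\perp .
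\]
As $n\to\infty$, $|U_{n,\omega}|^2\to W(x\cdot\omega^\perp,t-x\cdot\omega)$ locally uniformly. The phase has first $\eta$-derivative $x\cdot\omega^\perp+O(|x\cdot\omega|/n)$, and its second derivative has size $|x\cdot\omega|/n$. So van der Corput's lemma gives $|U_{n,\omega}|^2\lesssim\ip{x\cdot\omega^\perp}^{-1}$, uniformly in $n$.

Take equally spaced directions $\omega_1,\dots,\omega_M\neq e_1$ and put
\[
\uA=(2/M)^{1/2}\,\Re\sum_{j=1}^MU_{jn,\omega_j}.
\]
For large $n$ this has the form \eqref{herg}. Its Fourier transform is a measure of mass $O_M(1)$. By \eqref{pw2}, $\uA\cdot\nabla$ has norm $O_M(n^{-1/2})$. Next, $|\uA|^2$ is the sum of $V^{M,n}=M^{-1}\sum_j|U_{jn,\omega_j}|^2$ and of terms with time frequency $\gtrsim n$. By \eqref{pw1}, the latter have norm $O_M(n^{-1/2})$.

Let $n\to\infty$ and then $M\to\infty$. Riemann sums show that $V^{M,n}\to V_W$ locally uniformly. The bound on the beams gives $V^{M,n}\lesssim M^{-1}+\ip x^{-1/2}$, so the convergence is uniform. This proves \eqref{homog}.

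\emph{The growing solution.} The operator $K=P(\gamma)^{-1}V_W$ is compact on $Z$. For large real $\gamma$, $P(\gamma)^{-1}$ is small on $L^2$, so $1+K$ is injective and hence invertible. Lemmas \ref{stab} and \ref{pot} give a field \eqref{herg}, an exponent $\gamma_0$ and $0\ne w\in Z$ with
\[
(P(\gamma_0)-2i\uA\cdot\nabla)w=-|\uA|^2w .
\]
By \eqref{homog} we may assume that the operator on the left is invertible from $Z$ to $Z^*$. It maps the difference quotients of $w$ to a bounded subset of $H^{-1/2}\subset Z^*$. Hence $w\in H^1$.

The solution $\phi=e^{\gamma_0t}w$ thus has $H^1\times L^2$ norm $O(e^{t\Re\gamma_0})$ at time $t$. Given $\eps>0$, we have $|\uA|\le\eps$ for $|x|\geq R_\eps$. On backward cones in that region, the energy with density $|\partial\phi|^2+\eps^2|\phi|^2$ grows at rate $O(\eps)$. From the unit disc about a distant point $x_0$ we can go back a time $|x_0|-R_\eps-1$. So the $H^1$ norm of $w$ over that disc is $O_\eps(e^{-(\Re\gamma_0-C\eps)|x_0|})$.
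\end{proof}

\subsection{A moving train of pulses}
A \emph{pulse} is a function
\[
f=\Re\int e^{i(x\cdot\xi-t|\xi|)}a(\xi)d\xi,\qquad a\in C_c^\infty(\R^2\setminus0).
\]
Equivalently, it is a real free wave whose data have Fourier transforms in $C_c^\infty(\R^2\setminus0)$. By stationary phase, for every $M$,
\begin{equation}\label{pulse}
|f(z)|\lesssim\ip z^{-1/2}\big(\ip{t-|x|}^{-M}+\ip{t+|x|}^{-M}\big).
\end{equation}

\begin{cor}\label{train}
Let $0<\beta<1$ and $\mathbf v=(1,\beta,0)$. There is a $1$-form $\mathsf A$ with $\partial^\alpha\mathsf A_\alpha=0$, whose components are pulses with amplitudes vanishing near $\R_+e_1$, and with the following property. For
\[
\mathbf A^0=\sum_{j\in\mathbb Z}\mathsf A(\cdot+2\pi j\mathbf v)
\]
we have $\Box_{\mathbf A^0}(e^{\gamma_0t}w_0)=0$, where $w_0\neq0$ has period $2\pi\mathbf v$ and lies in $H^1([0,2\pi]\times\R^2)$.
\end{cor}

\begin{proof}
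Take $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$. In \eqref{herg} replace $e^{il(x\cdot\omega-t)}$ by $\int\chi(r-l)e^{ir(x\cdot\omega-t)}dr$. This gives a pulse whose $2\pi$-periodization in $t$ is \eqref{herg}, by Poisson summation. Now pull everything back by
\[
t'=\frac{t-\beta x_1}{1-\beta^2},\qquad x_1'=\frac{x_1-\beta t}{1-\beta^2},\qquad x_2'=\frac{x_2}{\sqrt{1-\beta^2}} .
\]
This map is a boost composed with a dilation. It preserves pulses, the Lorenz condition, the equation $\Box_A\phi=0$ and the direction $e_1$, and it sends $\mathbf v$ to $(1,0,0)$. Since $t=t'+\beta x_1'$, we take $w_0=e^{-\gamma_0\beta x_1'}w(t',x')$. This is in $H^1$ by the decay in Lemma \ref{per}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

Since $s'<\frac14$, we can fix $\beta\in(0,1)$ with
\begin{equation}\label{beta}
s'<\frac{\beta}{2(1+\beta)} .
\end{equation}
Let $\mathsf A$, $\gamma_0$, $w_0$ be as in Corollary \ref{train}, and let $\eps>0$ be small. In this section $N$ denotes exponents which may change from line to line and may depend on $\beta$ and on the number of derivatives, \emph{but not on $\eps$}.

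\subsection{The self-similar field}
Let $\cC=\{|x|<t\}$, $\cC_T=\cC\cap\{t<T\}$, $\rho=\sqrt{t^2-|x|^2}$ and $z_\eps=(1/\eps,0,0)$. Let $g_\tau$ be the linear map which multiplies $t\pm x_1$ by $e^{\eps(1\pm\beta)\tau}$ and $x_2$ by $e^{\eps\tau}$. It is a dilation composed with a boost. Define
\[
\mathbf A^\eps=\sum_{j\in\mathbb Z}g_{2\pi j}^*\big[\mathsf A(\cdot-z_\eps)\big].
\]
Each term solves the source-free Maxwell equations, and the sum is invariant under $g_{2\pi}$.

We use the coordinates $(\tau,y)\mapsto g_\tau(\sqrt{\eps^{-2}+|y|^2},y)$ on $\cC$, so that $\eps\rho=e^{\eps\tau}$. The Minkowski metric divided by $(\eps\rho)^2$ is the product metric $-d\tau^2+h_\eps$. Here $h_\eps$ is the hyperbolic metric of curvature $-\eps^2$ on the slices $\tau=$ const, and the unit normal is $\bn=\eps(t\partial_t+x\cdot\nabla)$. The maps $g_\tau$ preserve this metric, $\bn$ and $y$. With $\Delta_A$ the covariant Laplacian of $h_\eps$,
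\[
P_\eps:=-(\eps\rho)^2\Box_{\mathbf A^\eps}=D_\bn^2+\eps D_\bn-\Delta_A .
\]
Let $E=F(\bn,\cdot)$ be the electric field. After translation by $z_\eps$, the geometry converges locally smoothly as $\eps\to0$. The limit is flat space, with $\tau=t$, $y=x-\beta te_1$ and $\bn=\partial_t$. We put $P_0=-\Box_{\mathbf A^0}$.

\begin{lem}\label{field}
The form $\mathbf A^\eps$ is smooth in $\cC$, and the following hold.
\begin{enumerate}
\item[(a)] $\mathbf A^\eps(z_\eps+\cdot)\to\mathbf A^0$ in $C^\infty_{\rm loc}$ as $\eps\to0$.
\item[(b)] $|E|_{h_\eps}\le C(\eps^{1/2}+\ip y^{-1/2})$, with $C$ independent of $\eps$.
\item[(c)] In $\cC_1$ we have $\mathbf A^\eps=A^{\rm C}+df$. Here $A^{\rm C}_0=0$, and $\uA^{\rm C}$ is a divergence free solution of the wave equation on $\R^{2+1}$ with data in $H^{s'}\times H^{s'-1}$. Moreover $|\partial^\alpha\mathbf A^\eps|+|\partial^\alpha f|\le C_{\alpha,\eps}\rho^{-N}$ in $\cC_1$.
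\end{enumerate}
\end{lem}

\begin{proof}
Write $g=g_{2\pi j}$, $\lambda=e^{2\pi\eps j}$ and $p_\pm=t\pm|x|-1/\eps$. The norm of $g$ is $\max(\lambda^{1+\beta},\lambda^{1-\beta})$. Along the flow $g_\tau$ in $\cC$, the derivative of $\log(t\pm|x|)$ is $\eps(1\pm\beta x_1/|x|)$. Therefore
\begin{equation}\label{flow}
g\text{ multiplies }1+\eps p_\pm\text{ by a factor between }\lambda^{1-\beta}\text{ and }\lambda^{1+\beta}.
\end{equation}

\emph{Smoothness and} (c). The terms with $j<0$ sum to a smooth Maxwell field on $\R^{2+1}$, because the norm of $g$ decays geometrically. At $t=0$ and on the disc $|x|<3$, write its magnetic field as $\Delta\psi_0$ and its divergence free electric field as $\nabla^\perp\psi_1$. Take the free wave with data $\nabla^\perp(\chi\psi_0)$, $\nabla^\perp(\chi\psi_1)$, where $\chi$ is a cutoff to this disc with $\chi=1$ near $|x|\le2$. By finite speed of propagation it has the same curvature near $\overline{\cC_1}$. So there it differs from the sum by the differential of a smooth function.

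Let $j\geq0$. Let $a(\xi)$ be the amplitude of $\mathsf A$, and let $\zeta=(-|\xi|,\xi)$, so that $\zeta^\alpha a_\alpha=0$. Then $g^*\zeta=(-|\xi'|,\xi')$, where on the support of $a$
\[
|\xi'|=\tfrac12\lambda^{1+\beta}(|\xi|-\xi_1)+\tfrac12\lambda^{1-\beta}(|\xi|+\xi_1)\simeq\lambda^{1+\beta},\qquad \frac{d\xi'}{|\xi'|}=\lambda\frac{d\xi}{|\xi|}.
\]
Write $g^*a=a'+ic_jg^*\zeta$ with $a'_0=0$. The functions $c_j=i(g^*a)_0/|\xi'|$ are bounded in $C_c^\infty(\R^2\setminus0)$. Also $a'\cdot\xi'=0$ and $|a'|^2=\lambda^2\bar a^\alpha a_\alpha$. So the $j$-th term equals $A^j+d[f_j(gz-z_\eps)]$, where $f_j$ is the pulse with amplitude $c_j$ and $A^j$ is a free wave in the Coulomb gauge. By Plancherel's theorem,
\[
\|(A^j,\partial_tA^j)(t)\|_{H^{s'}\times H^{s'-1}}\lesssim\lambda^{(1+\beta)s'}\cdot\lambda\cdot\lambda^{-(2+\beta)/2}=\lambda^{(1+\beta)s'-\beta/2}.
\]
This is summable by \eqref{beta}.

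By \eqref{pulse} and \eqref{flow}, the derivatives of order $l$ of the $j$-th term, and of $f_j(gz-z_\eps)$, are $O_\eps(\lambda^{2l+2}\ip{\lambda^{1-\beta}(t-|x|)}^{-M})$ in $\cC$. With $M=(2l+3)/(1-\beta)$, the sum over $j\ge0$ is $O_\eps((t-|x|)^{-M})$. This proves smoothness. Since $t-|x|\geq\rho^2/2$ in $\cC_1$, it also completes (c).

(a) Termwise, $g(z_\eps+z)-z_\eps\to z+2\pi j\mathbf v$. Let $|z|\le R$ and $|j|\geq C_R$. By \eqref{flow},
\[
|p_\pm(g(z_\eps+z))|\gtrsim\eps^{-1}|\lambda^{1-\beta}-1|\gtrsim|j|\lambda^{(1-\beta)/2}.
\]
Apply \eqref{pulse}, with $M$ large if $j>0$ and with $M=2$ if $j<0$. The $j$-th term is then $O(j^{-2})$ in each $C^l$, uniformly in $\eps$. This proves (a).

(b) Let $\mathsf F=d\mathsf A$. The functions $z^\alpha\mathsf F_{\alpha\beta}(z)$ are pulses, because $\Box(z^\alpha\mathsf F_{\alpha\beta})=2\partial^\alpha\mathsf F_{\alpha\beta}=0$. The term $j=0$ contributes to $E$ the covector $\mathsf F_{0\beta}+\eps z^\alpha\mathsf F_{\alpha\beta}$, translated by $z_\eps$. Its $h_\eps$ length is at most $\eps\rho$ times its Euclidean length, and $(\eps\rho)^2=(1+\eps p_+)(1+\eps p_-)$. Since $|p_\pm|\le2|z-z_\eps|$, \eqref{pulse} bounds this length by
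\[
C\big(\eps^{1/2}+\ip{z-z_\eps}^{-1/2}\big)\sum_\pm(1+\eps p_\pm)^{1/2}\ip{p_\pm}^{-3}.
\]
We may replace $z-z_\eps$ by $y$ here. Indeed, $\eps y$ is a fixed smooth function of $\eps z$ vanishing at $\eps z_\eps$, so $|y|\lesssim|z-z_\eps|$ when $|z-z_\eps|\le1/(2\eps)$.

The contribution of the $j$-th term at $z$ obeys the same bound evaluated at $g_{2\pi j}z$, and $y$ is constant along this orbit. By \eqref{flow}, the values of $p_\pm$ on the orbit with $\eps p_\pm\geq-\frac12$ are $\gtrsim1$ apart. They contribute $O(1)$ to the sum over $j$. The other values contribute a geometric series of size $O(\eps^3\cdot\eps^{-1})$. This proves (b).
\end{proof}

\subsection{The linear problem}
In the next lemma, $L^2$ and the energy refer to the product metric.

\begin{lem}\label{floq}
For small $\eps$ there are $\gamma_\eps\to\gamma_0$ and a solution $\phi^{\rm lin}=e^{\gamma_\eps\tau}w_\eps\neq0$ of $P_\eps\phi^{\rm lin}=0$. The function $w_\eps$ is $2\pi$-periodic in $\tau$, and $w_\eps,Dw_\eps$ are in $L^2$ over a period.

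Also, for some $\gamma_1\in(1.4\,\Re\gamma_0,1.5\,\Re\gamma_0)$, $P_\eps$ has a right inverse $\mathcal G$ with
\[
\|e^{-\gamma_1\tau}(\mathcal Gf,D\mathcal Gf)\|_{L^2(\cC)}\le C_\eps\|e^{-\gamma_1\tau}f\|_{L^2(\cC)}.
\]
\end{lem}

\begin{proof}
Let $\kappa=\Re\gamma_0/4$. Put $Q=\kappa^2(e^{\ell(y)}-1)$, where $\ell\in C_c^\infty(\R^2)$ is nonnegative, is large on a large disc, and has $|\nabla\ell|\le\kappa/2$. By Lemma \ref{field}(a),(b), we can fix $\ell$ so that for all small $\eps\geq0$
\[
|E|\le\kappa(Q+\kappa^2)^{1/2},\qquad|\bn Q|\le\kappa(Q+\kappa^2).
\]
Let $\mathbf e(\tau)^2$ be the integral over a slice of $|D_\bn\phi|^2+|D\phi|_{h_\eps}^2+(Q+\kappa^2)|\phi|^2$. Multiply $(P_\eps+Q)\phi=f$ by $\overline{D_\bn\phi}$. The term $\eps D_\bn$ has a good sign, and the errors are bounded by
\[
\kappa^2|\phi||D_\bn\phi|+\tfrac12|\bn Q||\phi|^2+|E||\phi||D\phi|_{h_\eps}.
\]
Hence
\begin{equation}\label{en}
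\mathbf e'\le2\kappa\,\mathbf e+\norm{f(\tau)}_2 .
\end{equation}
The slices are complete, so we can solve forward from $\tau=-\infty$. Call the solution operator $\mathcal R$. By \eqref{en}, it maps $e^{\gamma\tau}L^2$ boundedly to functions with $e^{-\gamma\tau}\mathbf e\in L^2_\tau$, for $\gamma>2\kappa$.

For periodic $f$ and $\Re\gamma>2\kappa$, put $R_\eps(\gamma)f=e^{-\gamma\tau}\mathcal R(e^{\gamma\tau}f)$. This function is periodic and holomorphic in $\gamma$, and its energy over a period is bounded uniformly in $\eps$. By Rellich's theorem, $K_\eps=-QR_\eps$ is compact on $L^2(\T\times\supp Q)$. It is small for large real $\gamma$.

Let $\eps\to0$ and $f_\eps\rightharpoonup f$. By Lemma \ref{field}(a), every weak $H^1_{\rm loc}$ limit of $R_\eps f_\eps$ is a periodic finite energy solution of the limiting equation. By \eqref{en} it equals $R_0f$. So $K_\eps f_\eps\to K_0f$. The same uniqueness gives $w_0=R_0(\gamma_0)Qw_0$, so $Qw_0$ is a nonzero element of the kernel of $1+K_0(\gamma_0)$. Lemma \ref{stab} now gives $\gamma_\eps$ and $f\neq0$ with $f=QR_\eps(\gamma_\eps)f$. We take $w_\eps=R_\eps(\gamma_\eps)f$.

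For fixed $\eps$, the operator $1+K_\eps(\gamma)$ is invertible outside a discrete set. Choose $\gamma_1$ so that the line $\Re\gamma=\gamma_1$ avoids this set. Under the Floquet decomposition in $\tau$, the operator $1-Q\mathcal R$ on $e^{\gamma_1\tau}L^2(\R\times\supp Q)$ is the direct integral of $1+K_\eps(\gamma_1+i\vartheta)$ over $0\le\vartheta\le1$. It is therefore invertible. Since $P_\eps\mathcal R=1-Q\mathcal R$, we can take
\[
\mathcal G=\mathcal R+\mathcal R(1-Q\mathcal R)^{-1}Q\mathcal R.\qedhere
\]
\end{proof}

We return to the coordinates $(t,x)$ and define
\[
\norm u_{H^l_m}=\sum_{|\alpha|\le l}\|\rho^{-m}\partial^\alpha u\|_{L^2(\cC_1)}.
\]
From now on constants may depend on $\eps$. For $m\geq N$, extension by zero maps $H^l_m$ into $H^l(\{t<1\})$. For $l\geq2$, $H^l(\cC_1)$ is an algebra, so
\begin{equation}\label{alg}
H^l_m\cdot H^l_{m'}\subset H^l_{m+m'-N}.
\end{equation}

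\begin{lem}\label{reg}
Let $l\geq1$ and $m\geq N$. Then $\Box^{-1}$ maps $H^{l-1}_m$ to $H^l_m$, and
\[
\norm u_{H^l_{m-N}}\lesssim\norm u_{H^1_m}+\norm{\Box_{\mathbf A^\eps}u}_{H^{l-1}_m}
\]
whenever the right side is finite.
\end{lem}

\begin{proof}
The function $\rho$ increases along causal curves in $\cC$. So energy estimates hold on each set $\cC_1\cap\{\rho<r\}$. Integrating their squares against a power of $r$ gives weighted estimates. This proves the claim for $\Box^{-1}$.

For $\Box_{\mathbf A^\eps}$, the covariant energy estimate on these sets bounds $\norm{Dv}_2$ by $\norm{\Box_{\mathbf A^\eps}v}_2+\norm{Fv}_2$. It holds if $v$ vanishes for small $\rho$, and then for $v\in H^1_m$ by a cutoff in $\rho$. By Lemma \ref{field}(c),
\begin{equation}\label{wen}
\norm v_{H^1_{m-N}}\lesssim\norm{\Box_{\mathbf A^\eps}v}_{H^0_m}+\norm v_{H^0_m},\qquad v\in H^1_m.
\end{equation}
Suppose that $u\in H^i_m$ with $1\le i<l$, and let $|\alpha|=i-1$. Commuting gives $\Box_{\mathbf A^\eps}\partial^\alpha u\in H^1_{m-N}$. Extend $u$ by zero. For a future timelike vector $e$ and $h>0$ let
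\[
v=h^{-1}\big(\partial^\alpha u-\partial^\alpha u(\cdot-he)\big).
\]
Since $\rho$ increases in the direction $e$, we have $v\in H^1_m$. For the same reason, and by Lemma \ref{field}(c), $v$ and $\Box_{\mathbf A^\eps}v$ are bounded in $H^0_{m-N}$ uniformly in $h$. Apply \eqref{wen} and let $h\to0$, for three independent vectors $e$. This gives $u\in H^{i+1}_{m-N}$, and the lemma follows by induction.
\end{proof}

\subsection{The nonlinear problem}
Let $l=k+3$ and $m=\Re\gamma_0/\eps$. We fix $\eps$ so small that all the losses $N$, as well as $|\gamma_\eps-\gamma_0|/\eps$, are below $m/100$. Recall that $e^{\gamma\tau}=(\eps\rho)^{\gamma/\eps}$. In $\cC_1$, passing from the product metric and $D$ to the Euclidean metric and $\partial$ costs a factor $\rho^{-N}$. So Lemmas \ref{floq} and \ref{reg} give $\phi^{\rm lin}\in H^l_{0.9m}$. They also give a bounded right inverse
\[
\mathcal G':H^{l-1}_{1.7m}\to H^l_{1.2m}
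\]
of $\Box_{\mathbf A^\eps}$ on $\cC_1$: extend the source by zero to $t\ge1$, multiply it by $-(\eps\rho)^2$, and apply $\mathcal G$. On the other hand,
\begin{equation}\label{notin}
\rho^{-1.2m}\phi^{\rm lin}\notin L^2(\cC_T)\qquad\text{for any }T>0.
\end{equation}
Indeed, $w_\eps$ is nonzero and periodic, and $g_{-2\pi j}$ maps any compact subset of $\cC$ into $\cC_T$ for large $j$.

We look for a potential $\mathbf A^\eps+B$ and a field $\phi=\eta\phi^{\rm lin}+\varphi$. With $D=\partial+i\mathbf A^\eps$, we solve
\begin{align*}
B_\alpha&=\Box^{-1}\big[\Im(\bar\phi D_\alpha\phi)+B_\alpha|\phi|^2\big],\\
\varphi&=\mathcal G'\big[-2iB^\alpha D_\alpha\phi-i(\partial^\alpha B_\alpha)\phi+B^\alpha B_\alpha\phi\big]
\end{align*}
for $B,\varphi\in H^l_{1.2m}$. Each term in the brackets has at least two factors in $H^l_{0.9m}$ and at most one derivative. By \eqref{alg} and Lemma \ref{field}(c), it lies in $H^{l-1}_{1.7m}$. For small $\eta\ge0$, the contraction principle gives a solution with $(B,\varphi)=O(\eta^2)$.

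Then $\Box_{\mathbf A^\eps+B}\phi=0$ in $\cC_1$, so the current $J$ is conserved. Hence $\partial^\alpha B_\alpha=\Box^{-1}\partial^\alpha J_\alpha=0$, and $dB$ solves the Maxwell equations with source $J$.

\subsection{Return to the Coulomb gauge}
Let $A^{\rm C}$ and $f$ be as in Lemma \ref{field}(c). Extended by zero, $B$ and $e^{if}\phi$ belong to $H^l(\{t<1\})\subset C^{k+1}$. The pair $(A^{\rm C}+B,e^{if}\phi)$ solves MKG on $[0,1]\times\R^2$. Indeed, $\uA^{\rm C}\in C_tL^2$ is divergence free, so each term of the equation for the scalar field is a locally integrable function. That equation holds both inside and outside the cone.

Finally let
\[
f'=\Delta^{-1}\dv\underline B=\frac{x^j}{2\pi|x|^2}*B_j.
\]
This function is $C^{k+1}$, and it tends to zero at spatial infinity together with its derivatives. Put
\[
A_0^{(\eta)}=B_0-\partial_tf',\qquad\uA^{(\eta)}=\uA^{\rm C}+\cP\underline B,\qquad\phi^{(\eta)}=e^{i(f+f')}\phi .
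\]
This is a solution of MKG in $\cE^{k,s'}_1$ which satisfies \eqref{m4}. The Maxwell equations give \eqref{m0} and $\Delta\partial_tA_0^{(\eta)}=\dv\uJ$. Since $\partial_tA_0^{(\eta)}$ tends to zero at infinity, \eqref{m1} follows, and then so does \eqref{m2}.

The functions $B$ and $e^{if}\phi$ vanish to order $k+1$ at $t=0$. So for every $\eta$ the data are $(0,a,b,0,0)$, where $(a,b)$ are the data of $\uA^{\rm C}$. Clearly $\phi^{(0)}=0$. Since
\[
|\phi^{(\eta)}|-\eta|\phi^{\rm lin}|\in H^0_{1.2m},
\]
\eqref{notin} shows that the functions $|\phi^{(\eta)}|$ are pairwise distinct on every $\cC_T$. This proves Theorem \ref{thm2}.\qed

\end{document}
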